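\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{First-passage percolation on logarithmic subgraphs of $\mathbb{Z}^2$:\\ general weights and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider first-passage percolation on the part of $\ZZ^2$ lying between the positive first axis and the graph of $a\log(1+x)+b\log(1+\log(1+x))$, with $p=\PP(\tau_e=0)\in[1/2,1)$. Damron and Lam found the orders of the mean and variance of the passage time to distance $n$, assuming that the positive weights are bounded away from zero. We remove this assumption. For every weight distribution with the corresponding moment, we determine the growth of both quantities up to a factor $1+o(1)$ when $p>1/2$, and up to universal constants when $p=1/2$. We deduce an integral test for boundedness of the mean, and show that a central limit theorem holds if and only if the variance diverges. The main step is to prove that one path, taken from the minimal spanning tree, is nearly optimal for all these weight distributions.
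\end{abstract}

\section{Introduction}

\subsection{Background and the model}

\subsubsection{FPP on wedge graphs}

Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded, with $f(0)=0$. The wedge $\mathbb{G}_f$ is the subgraph of the square lattice induced by $\{(x_1,x_2)\in\ZZ^2:x_1\ge0,\ 0\le x_2\le f(x_1)\}$. Its $k$-th column has $h_k=\lfloor f(k)\rfloor+1$ vertices. The main example is
\begin{equation}\label{eq:f}
f(x)=a\log(1+x)+b\log(1+\log(1+x)),\qquad a>0,\ b\ge0.
\end{equation}
In first-passage percolation (FPP), the edges carry i.i.d.\ weights $\tau_e\ge0$ with distribution function $F$. We write $T_n$ for the least total weight of a path in $\mathbb{G}_f$ from the origin to the line $x_1=n$, and assume throughout that
\[
p=F(0)\in[1/2,1).
\]

The behavior of $T_n$ is governed by the \underline{correlation length} $\xi(q)$ of bond percolation on $\ZZ^2$ with parameter $q<1/2$, defined by $\PP_q(0\leftrightarrow(n,0))=e^{-n/\xi(q)+o(n)}$. We put
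\[
m(u)=1/\xi(1-u)\ \text{ for }u\in(1/2,1),\qquad m(1/2)=0,\qquad m(1)=\infty.
\]
This function is continuous and strictly increasing \cite[Thm.~6.14]{G99}, and counting paths gives $e^{-m(u)}\le3(1-u)$. When $p>1/2$ we abbreviate $\xi=\xi(1-p)$.

\subsubsection{Earlier results}

Grimmett \cite{G83} showed that the percolation threshold of a logarithmic wedge is the solution of $\xi(1-p)=a$, and Chayes and Chayes \cite{CC86} studied the phase between $1/2$ and this threshold. Ahlberg \cite{A15} observed that passage times grow sublinearly in that phase. Their order was found by Damron and Lam \cite{DL25} under the \underline{gap condition}
\begin{equation}\label{eq:gap}
\delta:=\sup\{t:F(t)=p\}>0.
\end{equation}

\begin{thm}[Damron--Lam]\label{thm:DL}
Assume \eqref{eq:f}, \eqref{eq:gap} and $\EE\tau_e<\infty$. If $p=1/2$, then $\EE T_n$ has order $n/\log n$. If $p>1/2$, it has order $n^{1-a/\xi}(\log n)^{-b/\xi}$ for $a<\xi$, order $(\log n)^{1-b/a}$ for $b<a=\xi$, and order $\log\log n$ for $b=a=\xi$. It is bounded in the remaining cases.
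\end{thm}

They also proved that, when the mean diverges, the variance has the same order and $T_n$ obeys a central limit theorem (CLT). For this they assume more than four moments, and they outline a reduction to two. They left open the case of distributions without a gap, and asked whether the orders can be sharpened to limits, giving $\EE T_n/\log\log n$ for $b=a=\xi$ as an example. We settle the first problem for all $p\in[1/2,1)$ and the second for $p>1/2$.

\subsection{Main results}

For $s\in\{1,2\}$ and real $h\ge1$, define
\[
I_s(h)=\begin{cases}
\displaystyle\int_0^\infty st^{s-1}e^{-hm(F(t))}\dd t&\text{if }p>1/2,\\[3mm]
\displaystyle\int_0^\infty st^{s-1}\Big(\frac1h+\min\{m(F(t)),1\}\Big)e^{-hm(F(t))}\dd t&\text{if }p=1/2,
\end{cases}
\]
and $\Sigma_s(n)=\sum_{k=0}^{n-1}I_s(h_k)$. These are finite when $\EE\tau_e^s<\infty$. In the theorems, $c_1,C_1>0$ are universal constants, and $A:(1/2,1)\to(0,\infty)$ is the continuous function of Prop.~\ref{prop:A}, which is defined in terms of Bernoulli percolation alone. Error terms may depend on $F$ and $f$.

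\subsubsection{Results for logarithmic wedges}

\begin{thm}\label{thm:mean}
Assume \eqref{eq:f} and $\EE\tau_e<\infty$.
\begin{enumerate}
\item If $p=1/2$, then $c_1nI_1(f(n))\le\EE T_n\le C_1nI_1(f(n))$ for all large $n$.
\item Let $p>1/2$.
\begin{enumerate}
\item If $a<\xi$, then $\EE T_n\sim A(p)\Psi(f(n))\,nI_1(f(n))$, where $\Psi$ has period one and
\[
\Psi(\theta)=e^{(\theta-1)/\xi}\Big(1+\frac{e^{1/\xi}-1}{e^{1/a}-e^{1/\xi}}\,e^{(1-\theta)/a}\Big)\quad\text{for }0\le\theta\le1.
\]
\item If $a=\xi$, then
\[
\EE T_n=\big(A(p)(1-e^{-1/a})+o(1)\big)\sum_{1\le j\le f(n)}(a/j)^{b/a}e^{j/a}I_1(j)+O(1).
\]
\end{enumerate}
\item The mean is bounded if and only if $p>1/2$ and either $a>\xi$, or $a=\xi$ and one of the following holds:
\[
b>a;\qquad b=a\text{ and }\int_0^1|\log(F(t)-p)|\dd t<\infty;\qquad b<a\text{ and }\int_0^1\frac{\mathrm{d}t}{(F(t)-p)^{1-b/a}}<\infty.
\]
\end{enumerate}
\end{thm}

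By dominated convergence, $hI_1(h)\to\delta$ if $p=1/2$ and $e^{h/\xi}I_1(h)\to\delta$ if $p>1/2$. Thus Thm.~\ref{thm:mean} contains Thm.~\ref{thm:DL}. Under \eqref{eq:gap} it gives the limit asked for in \cite{DL25}:
\[
\frac{\EE T_n}{\log\log n}\to\delta A(p)\,a(1-e^{-1/a})\qquad\text{if }b=a=\xi.
\]
There is also a limit for $b<a=\xi$. For $a<\xi$, however, the ratio of $\EE T_n$ to the order in Thm.~\ref{thm:DL} does not converge, because $\Psi$ is not constant.

\begin{thm}\label{thm:var}
Assume \eqref{eq:f} and $\EE\tau_e^2<\infty$. If $p=1/2$, then $c_1\Sigma_2(n)\le\Var T_n\le C_1\Sigma_2(n)$ for all large $n$. If $p>1/2$, then
\[
\Var T_n=(A(p)+o(1))\Sigma_2(n)+O(1).
\]
In both cases, $(T_n-\EE T_n)/\sqrt{\Var T_n}\Rightarrow N(0,1)$ if and only if $\Sigma_2(n)\to\infty$.
\end{thm}

The moment assumptions cannot be weakened, since every path from the origin starts with the same edge.

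\begin{rem}
Without a gap, the mean and the variance can have different orders. Suppose that $p>1/2$ and $F(t)-p\sim t^\beta$ as $t\downarrow0$. Then $e^{h/\xi}I_s(h)\sim\Gamma(1+s/\beta)(m'(p)h)^{-s/\beta}$. For $a=\xi$ and $b=0$, the mean therefore diverges exactly when $\beta\ge1$, and the variance exactly when $\beta\ge2$. For $1\le\beta<2$ the mean diverges but the CLT fails.
\end{rem}

\begin{rem}
For $p=1/2$ we obtain the orders of the mean and variance for every $F$, but we do not prove that limiting constants exist, even for Bernoulli weights.
\end{rem}

\subsubsection{Results for general wedges}

Let $N_j=\#\{k\ge0:h_k=j\}$. We derive Thm.~\ref{thm:mean} from the following result.

\begin{thm}\label{thm:general}
Let $f$ be nondecreasing and unbounded with $f(0)=0$, and let $\EE\tau_e<\infty$. If $p>1/2$, then $\EE T_n=(A(p)+o(1))\Sigma_1(n)+O(1)$. If $p=1/2$ and $N_j/j\to\infty$, then $c_1\Sigma_1(n)-O(1)\le\EE T_n\le C_1\Sigma_1(n)+O(1)$.
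\end{thm}

\subsection{Outline of the paper}

The gap condition reduces the problem to percolation at the single parameter $p$. Without it, all the parameters $F(t)$ matter, and Sec.~\ref{sec:perc} gives crossing estimates that are uniform in the parameter. In Sec.~\ref{sec:rect} we bound the time to cross a rectangle from below by the largest weight that cannot be avoided, and from above by the weight of a path in the minimal spanning tree. We then show that the two bounds agree. Sec.~\ref{sec:mean} contains the proofs of Thm.~\ref{thm:general} and Thm.~\ref{thm:mean}, and Sec.~\ref{sec:var} that of Thm.~\ref{thm:var}.

The idea of replacing the geodesic by a greedy path and counting its four-arm edges is due to Damron, Lam and Wang \cite{DLW17}. They used invasion percolation to treat general critical weights on the full lattice, building on \cite{J03,DS11}. On a wedge, the count must be made on the event that an exponentially rare dual crossing is present, and without loss in the exponent.

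\section{Subcritical percolation estimates}\label{sec:perc}

Take i.i.d.\ uniform \underline{labels} $U_e\in(0,1)$ and set $\tau_e=F^{-1}(U_e)$, where $F^{-1}(u)=\inf\{t:F(t)\ge u\}$. Then $\tau_e>t$ exactly when $U_e>F(t)$. A dual edge has the label of the edge it bisects. An edge is \underline{$u$-open} if its label is at most $u$, and \underline{$u$-closed} otherwise. Open paths are always primal and closed paths are always dual. The symbol $\leftrightarrow$ now refers to $u$-closed paths.

In this section and the next, we shift coordinates so that the dual lattice is $\ZZ^2$. Let $S_h$ be the nearest-neighbor graph on $\ZZ\times\{0,\dots,h\}$, without the edges inside row $0$ (the bottom) or row $h$ (the top). It is dual to a primal strip with $h$ rows. A \underline{crossing} is a self-avoiding path in $S_h$ from the bottom to the top. We use the sup norm, write $\Lambda(x,r)$ for the box of radius $r$ about $x$, and ignore the rounding of radii.

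Fix $u_0<1$ with $m(u_0)\ge1$. Unless stated otherwise, constants $c,C>0$ and those implicit in $\asymp$ depend only on $u_0$. For $u\in(1/2,u_0]$ we write $m=m(u)$ and $L=L(u)=\lceil1/m\rceil$, so that $mL\asymp1$.

\subsection{Results from the literature}

We use the near-critical theory of Kesten \cite{K87}, as presented in \cite{N08}. The length $L$ is comparable to the finite-size correlation length. Up to scale $L$, the RSW bounds and the separation and extension of arms hold uniformly, and arm probabilities are comparable to critical ones. Let $\pi_4(r,R)$ be the critical probability of four alternating arms between radii $r$ and $R$, and let $\pi_4(R)=\pi_4(1,R)$. These are quasi-multiplicative, and
\begin{equation}\label{eq:kesten}
\pi_4(r,R)\ge c(r/R)^{2-c},\qquad (u-\tfrac12)L^2\pi_4(L)\asymp1.
\end{equation}
The critical half-plane two-arm probability has order $r/R$. By FKG and self-duality, the half-plane one-arm probability is therefore at least $c(r/R)^{1/2}$. We sometimes apply the BK inequality to events involving two values of $u$, as \cite{R00} permits.

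We also need three further results. The first is \cite[Prop.~1.3]{GPS18}; see also \cite[Lem.~6.3]{DSV09}.

\begin{prop}[Near-critical stability]\label{prop:GPS}
If $1\le r\le R\le L(v)$, the probability that $\Lambda(0,R)\setminus\Lambda(0,r)$ is crossed by four disjoint arms, alternately $v$-open and $\frac12$-closed, is at most $C\pi_4(r,R)$.
\end{prop}

The second is the half-space estimate of \cite{DM25}, described after their Thm.~1.1. Here $\pi_1$ is the critical one-arm probability.

\begin{prop}[D'Alimonte--Manolescu]\label{prop:DM}
For $u\in(1/2,u_0]$ and $r\ge L$, we have $\PP(0\leftrightarrow\{x_2\ge r\})\asymp\pi_1(L)e^{-mr}$.
\end{prop}

For the third, let $\mathbb{H}_h(u)$ be the probability that the $u$-closed cluster of $0$ in the subgraph induced by $\ZZ\times\{0,\dots,h\}$ has exactly one vertex in each of the rows $0$ and $h$. Both assertions are from \cite{CCC91}, where the first is Thm.~4.4(I).

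\begin{prop}[Campanino--Chayes--Chayes]\label{prop:CCC}
For each $u\in(1/2,1)$, the sequence $e^{hm(u)}\mathbb{H}_h(u)$ converges exponentially fast to a positive limit. The function $m$ is real analytic on $(1/2,1)$.
\end{prop}

\subsection{Consequences for crossing probabilities}

The factor $\pi_1(L)$ can be removed from Prop.~\ref{prop:DM}, by independence in one direction and by FKG and a closed circuit around $\Lambda(0,L)$ in the other. Hence, for all $r\ge0$,
\begin{equation}\label{eq:box}
\PP(\Lambda(0,L)\leftrightarrow\{x_2\ge r\})\asymp e^{-mr}.
\end{equation}
By symmetry, the upper bound also holds for reaching distance $r$ in any direction. Now cut a path from $\Lambda(0,L)$ to row $L+r$ at its last visit to row $L$. Sum over the segment of length $L$ containing that visit, and use BK and \eqref{eq:box}. This gives
\begin{equation}\label{eq:strip}
\PP([0,L]\times\{0\}\leftrightarrow\text{top, in }S_r)\ge ce^{-mr}.
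\end{equation}

The next lemma shows that a crossing is unlikely to have a long bypass. Fix $1/2<u\le v\le u_0$ and $x,y\in\mathbb{R}\times[0,h]$. Put $d=|x-y|$, $B_x=\Lambda(x,L(v))$ and $B_y=\Lambda(y,L(v))$. A path is \underline{almost $u$-closed} if its edges not contained in $B_x\cup B_y$ are $u$-closed. Let $E(x,y)$ be the event that there exist
\begin{enumerate}
\item[(i)] an almost $v$-closed crossing $\Gamma$, split at a vertex of $B_x$ into a part $\Gamma^-$ starting at the bottom and a part $\Gamma^+$ ending at the top, and
\item[(ii)] an almost $u$-closed path $\beta$, edge-disjoint from $\Gamma$, which meets $B_y$ and joins $\Gamma^-\cup\text{bottom}$ to $\Gamma^+\cup\text{top}$.
\end{enumerate}
This event does not depend on the labels in $B_x\cup B_y$.

\begin{lem}\label{lem:bypass}
A crossing as in (i) exists with probability at most $Ce^{-hm(v)}$, and
\[
\PP(E(x,y))\le Ce^{-hm(v)}e^{-cm(u)(d\wedge h)}.
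\]
\end{lem}

\begin{proof}
Consider an almost closed path from a given box of radius $L(v)$ to distance $r$. Cutting it at first entrances to and last exits from $B_x$ and $B_y$ leaves at most three disjoint closed pieces. Once the order of the visits is fixed, each piece starts from a known box and covers a known distance, and these distances total at least $r-CL(v)$. By BK, the upper bound in \eqref{eq:box} therefore holds for almost closed paths, at either level $u$ or $v$. Applying this to $\Gamma^-$ and $\Gamma^+$ proves the first claim.

Put $D=(d\wedge h)/20$. If $D\le L(v)$, the second claim follows from the first, so assume $D>L(v)$. By BK, the configurations in which $\beta$ leaves $\Lambda(y,D)$ have probability at most $Ce^{-hm(v)-Dm(u)}$.

If $\beta$ stays in $\Lambda(y,D)$, then both $\Gamma^-\cup\text{bottom}$ and $\Gamma^+\cup\text{top}$ meet this box, while at most one of the bottom and the top does. So $\Gamma$ contains three edge-disjoint paths from $\Lambda(y,D)$, to the bottom, to the top and to $B_x$. One of the first two may be empty. Covering $\Lambda(y,D)$ by boxes of radius $L(v)$, we bound the probability of this by
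\[
C(D/L(v))^4e^{-m(v)(h-2D)}e^{-m(v)(d-D)}\le Ce^{-hm(v)-Dm(v)}.\qedhere
\]
\end{proof}

A \underline{crossing cluster} is a $u$-closed cluster of $S_h$ containing a crossing. Its \underline{foot} is its intersection with the bottom. Define
\[
\rho_h(u)=\PP(0\text{ is the leftmost foot vertex of a crossing cluster}).
\]
Let $Q_{w,h}$ be the part of $S_h$ in columns $1,\dots,w$. Write $\Pi_{w,h}(u)$ for the probability that some $u$-closed crossing is contained in $Q_{w,h}$, and $\Pi^+_{w,h}(u)$ for the probability that some $u$-closed crossing meets $Q_{w,h}$.

\begin{prop}\label{prop:cross}
For $u\in(1/2,u_0]$ we have $\rho_h(u)\ge cme^{-hm}$ and
\begin{equation}\label{eq:foot}
\PP([0,L]\times\{0\}\text{ meets a foot of diameter at least }r)\le Ce^{-hm-cmr}.
\end{equation}
If moreover $w\ge6h$ and $hm\ge C$, then
\begin{equation}\label{eq:Pi}
\frac{\Pi_{w,h}}{1-\Pi_{w,h}}\ge(w-4h)(1-Ce^{-hm})\rho_h,\qquad \Pi^+_{w,h}\le(w+4h)\rho_h+Cwhe^{-2hm}.
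\end{equation}
\end{prop}

\begin{proof}
Take $v=u$. If a foot meets both $B_x$ and $B_y$, then $E(x,y)$ occurs, with $\Gamma^-$ a single vertex. We use Lem.~\ref{lem:bypass} for $d\le2h$ and \eqref{eq:box} for $d>2h$ to bound the probability of such a foot by $Ce^{-hm-cmd}$. Summing over $y\in L\ZZ\times\{0\}$ gives \eqref{eq:foot}. By \eqref{eq:strip} and \eqref{eq:foot}, for a large constant $K$ the segment meets a foot of diameter at most $KL$ with probability at least $ce^{-hm}$. The leftmost vertex of that foot lies in $[-KL,L]$, so $\rho_h\ge cme^{-hm}$.

Let $hm\ge C$. By BK, the expected number of clusters joining a segment of length $L$ to distance $2h$ is at most $Ce^{-2hm}$. Hence the clusters that reach distance $2h$ from $0$ contribute at most $Cme^{-2hm}$ to $\rho_h$. The number $Z$ of crossing clusters contained in $Q_{w,h}$ thus has $\EE Z\ge(w-4h)(1-Ce^{-hm})\rho_h$. As in \cite{DL25}, BK gives $\PP(Z\ge k)\le\Pi_{w,h}^k$, and the first bound in \eqref{eq:Pi} follows. For the second, a crossing cluster meeting $Q_{w,h}$ either has its leftmost foot vertex within $2h$ columns of $Q_{w,h}$, or joins a vertex of $Q_{w,h}$ to distance $2h$.
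\end{proof}

\subsection{The density of crossing clusters}

We now extend the renewal decomposition of \cite{CCC91} to clusters with free ends.

\begin{prop}\label{prop:A}
There is a continuous function $A:(1/2,1)\to(0,\infty)$ such that $e^{hm(u)}\rho_h(u)\to A(u)$ locally uniformly as $h\to\infty$.
\end{prop}

\begin{proof}
Fix $u$ and take $u_0>u$. Constants in this proof may depend on $u$. The density $\rho_h(u)$ is the sum of the weights $(1-u)^{|\mathcal C|}u^{|\partial\mathcal C|}$ over all possible crossing clusters $\mathcal C$, modulo horizontal translation. Here $|\mathcal C|$ counts the edges of $\mathcal C$, and $|\partial\mathcal C|$ counts the other edges of $S_h$ touching it. A \underline{neck} is a row $0<i<h$ that contains exactly one vertex of $\mathcal C$. Cutting at a neck gives crossing clusters of $S_i$ and $S_{h-i}$, and the weight of $\mathcal C$ is $u^2$ times the product of their weights.

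Multiply all weights in $S_h$ by $u^2e^{hm}$. Let $r^{(0)}_h$ be the total weight of the clusters with no neck. Let $r^{(1)}_h$ be the part coming from those with a single top vertex, and $r^{(2)}_h$ the part coming from those with a single top vertex and a single bottom vertex. Let $H_h$ be the total weight of all clusters with a single top vertex and a single bottom vertex, and set $H_0=1$. Cutting at every neck gives
\begin{equation}\label{eq:renewal}
H=\sum_{k\ge0}(r^{(2)})^{*k},\qquad u^2e^{hm}\rho_h=r^{(0)}_h+(r^{(1)}*H*r^{(1)})_h.
\end{equation}

We first show that the $r^{(i)}_h$ decay exponentially. For $h\ge1$ we have $H_h=u^{-2}e^{hm}\mathbb{H}_h$. By Prop.~\ref{prop:CCC}, the generating function $H(z)$ is $K/(1-z)$, with $K>0$, plus a function analytic in a disc of radius larger than one. Since $H(z)(1-r^{(2)}(z))=1$ for $|z|<1$, the sequence $r^{(2)}$ has sum one and $|H(z)|\ge1/2$. So $1/H$ extends analytically across the unit circle, and $r^{(2)}_h$ decays exponentially.

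Suppose that a cluster with no neck has $k\ge2$ foot vertices. Attach a vertical edge below the leftmost one. This map is injective, creates no neck, and multiplies the weight by at least $cu^{3k}$. Using \eqref{eq:foot} for $k>\epsilon h$, and reflection symmetry, we get
\[
r^{(i)}_h\le r^{(i+1)}_h+Cu^{-3\epsilon h}r^{(i+1)}_{h+1}+Ce^{-c\epsilon h}\qquad(i=0,1).
\]
Taking $\epsilon$ small gives exponential decay of $r^{(1)}$, and then of $r^{(0)}$.

The decay is uniform for parameters $u'$ near $u$. Indeed, subcritical cluster volumes have exponential tails \cite[Thm.~6.75]{G99}, so for large $K'$ the clusters with more than $K'h$ vertices contribute at most $Ce^{-h}$. The weight of any other cluster changes by a factor at most $e^{CK'|u'-u|h}$.

It follows that $(1-r^{(2)}(z))/(1-z)$ is analytic in a disc of radius larger than one and jointly continuous in $(u',z)$. It has no zero in the closed unit disc, because $r^{(2)}_1>0$. Cauchy's estimates now show that $H_h\to1/\sum_kkr^{(2)}_k$ uniformly near $u$. By \eqref{eq:renewal}, the proposition holds with $A(u)=u^{-2}(\sum_kr^{(1)}_k)^2/\sum_kkr^{(2)}_k$.
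\end{proof}

\subsection{The slope of the inverse correlation length}

Relation \eqref{eq:kesten} determines $m$ only up to a constant factor. Since $m$ appears in an exponent, we also need to control its derivative.

\begin{prop}\label{prop:slope}
For $u\in(1/2,u_0]$ we have $m'(u)\ge cL\pi_4(L)$.
\end{prop}

\begin{proof}
Let $Q=Q_{h^2,h}$ and $\Pi=\Pi_{h^2,h}$. We claim that, for $h$ large depending on $u$, each vertical edge $e$ in the middle third of $Q$ (in both directions) satisfies
\begin{equation}\label{eq:piv}
\PP(e\text{ is pivotal for a $u$-closed crossing of }Q)\ge c\pi_4(L)e^{-hm}.
\end{equation}
By \eqref{eq:box}, $\Pi\le C(h^2/L)e^{-hm}$, so Russo's formula then gives $-(\log\Pi)'\ge chL\pi_4(L)$. Together with \eqref{eq:Pi}, the same upper bound shows that $-h^{-1}\log\Pi\to m$. Fatou's lemma yields $m(v)-m(u)\ge c\int_u^vL\pi_4(L)$ for $u<v\le u_0$, which implies the proposition.

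To prove \eqref{eq:piv}, let $x$ be an endpoint of $e$ and let $W$ be a large integer. Let $G$ be the event that
\begin{enumerate}
\item[(a)] the primal edge bisecting $e$ is joined to the left and right sides of $\Lambda(x,W^2L)$ by open paths in the slab $\{z:|z_2-x_2|\le WL\}$, and
\item[(b)] the endpoints of $e$ are joined to the top and bottom by closed paths $\Gamma^+$ and $\Gamma^-$ in $Q$, where $\Gamma^\pm$ stays in $\Lambda(x,3WL)\cup\{z:\pm(z_2-x_2)\ge2WL\}$.
\end{enumerate}

We construct $G$ as follows. Four well-separated arms from $e$ to distance $L$ have probability at least $c\pi_4(L)$. Through corridors of width of order $L$, extend the closed arms to closed circuits around the boxes $\Lambda(x\pm(0,2WL),L)$. Extend the open arms to open vertical crossings of the slab, at horizontal distance between $3L$ and $4L$ from $x$. By RSW, or by fixing edges when $L$ is bounded, this costs a factor $e^{-CW}$. Open horizontal crossings of the slab from distance $3L$ to distance $W^2L$ exist on both sides with probability at least $1-CW^2e^{-cW}$. By \eqref{eq:strip}, the two boxes are joined to the top and bottom in their half-planes with probability at least $ce^{-hm}$. These last paths leave $Q$ with probability at most $Ce^{-mh^2/3}$. The generalized FKG inequality \cite{K87,N08} therefore gives
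\[
\PP(G)\ge e^{-CW}\pi_4(L)e^{-hm}.
\]

Suppose that $G$ occurs and $e$ is not pivotal. A closed crossing avoiding $e$ then contains a path $\beta$ from $\Gamma^-\cup\text{bottom}$ to $\Gamma^+\cup\text{top}$ that shares no edge with $\Gamma^\pm$. Inside $\Lambda(x,W^2L)$, the open paths in (a), together with the primal edge bisecting $e$, separate $\Gamma^-$ from $\Gamma^+$. So $\beta$ is not contained in the interior of this box. Hence $E(x,y)$ occurs, with $v=u$, for some $y$ in an $L$-net of $Q$ with $|x-y|\ge(W^2-1)L$. This event is independent of the four arms that $G$ requires in $B_x$. By Lem.~\ref{lem:bypass},
\[
\PP(G,\ e\text{ is not pivotal})\le C\pi_4(L)e^{-hm}\big(e^{-cW^2}+h^3e^{-chm}\big).
\]
Choosing first $W$ and then $h$ large proves \eqref{eq:piv}.
\end{proof}

\section{Passage times across rectangles}\label{sec:rect}

Consider the primal rectangle of length $w$ with $h$ rows whose dual is $Q_{w,h}$. Let $T_{w,h}$ be the least passage time of a path joining its left and right sides. Let $M_{w,h}$ be the minimum, over such paths, of the largest weight on the path. Then $M_{w,h}\le T_{w,h}$, and by duality
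\begin{equation}\label{eq:M}
\PP(M_{w,h}>t)=\Pi_{w,h}(F(t)).
\end{equation}

\begin{prop}\label{prop:rect}
Let $s\in\{1,2\}$ and $\EE\tau_e^s<\infty$.
\begin{enumerate}
\item If $p>1/2$, then as $h\to\infty$, uniformly for $6h\le w\le2h^2$,
\[
(A(p)-o(1))(w-4h)I_s(h)\le\EE M_{w,h}^s\le\EE T_{w,h}^s\le(A(p)+o(1))(w+4h)I_s(h).
\]
\item If $p=1/2$, then $chI_s(h)\le\EE M_{6h,h}^s\le\EE T_{6h,h}^s\le ChI_s(h)$ for all large $h$, with universal constants $c$ and $C$.
\end{enumerate}
\end{prop}

\subsection{The spanning tree path}

Call a column of the primal strip a \underline{wall} if all its vertical edges are $\frac12$-open. Almost surely there are infinitely many walls in both directions. In the part of the strip between two consecutive walls, contract each of the two walls to a vertex, and take the path joining them in the minimal spanning tree of the labels. Connecting these paths along the walls gives a doubly infinite self-avoiding path $\gamma$. It does not depend on $F$.

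Let $e\in\gamma$ with $U_e>1/2$. Deleting $e$ splits its tree into two parts, each containing one wall. Every other edge between the parts is outside the tree and has label larger than $U_e$. By planar duality,
\begin{equation}\label{eq:cut}
\text{there is a crossing $\Gamma_e$ that meets $\gamma$ only at $e$ and is $U_e$-closed elsewhere.}
\end{equation}

Identify edges with their midpoints, and let $d_e\ge1/2$ be the distance from $e$ to the nearer of the top and the bottom. For $1\le r\le R$, define
\[
g_e(r,R)=\pi_4(r,R)\Big(\frac{R\vee d_e}{r\vee d_e}\Big)^{1/2},\qquad g_e(R)=g_e(1,R).
\]
Like $\pi_4$, this function is quasi-multiplicative. Since $\sum_{k\le r}(r/k)^{1/2}\le2r$, we have
\begin{equation}\label{eq:gsum}
\sum_{e\in\Lambda(x,r)}g_e(r)\le Cr^2\pi_4(r)\quad\text{for all }x.
\end{equation}
For $R\le h/4$, let $W_e^v(r,R)$ be the following event, in which a condition on an empty annulus is void.
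\begin{enumerate}
\item[(a)] The annulus about $e$ with radii $r$ and $R\wedge d_e$ is crossed by four disjoint arms, alternately $v$-open and $\frac12$-closed.
\item[(b)] The annulus about $e$ with radii $r\vee2d_e$ and $R$ is crossed within the strip by three disjoint arms that are, in order, $v$-open, $\frac12$-closed and $v$-open.
\end{enumerate}

\begin{lem}\label{lem:arms}
If $e\in\gamma$, $U_e>1/2$ and all edges of $\gamma$ in $\Lambda(e,R)$ are $v$-open, then $W_e^v(r,R)$ occurs. If $R\le kL(v)$ with $k\ge1$, then $\PP(W_e^v(r,R))\le Ck^2g_e(r,R)$.
\end{lem}

\begin{proof}
Say that the bottom is the nearer side. Follow the two halves of $\gamma$ and the two halves of $\Gamma_e$ from $e$ until they leave $\Lambda(e,R)$. They are disjoint and alternate, which gives (a). If all four leave the box, three of them give (b). Otherwise the lower half of $\Gamma_e$ ends at the bottom inside the box. Then $\Gamma_e$ separates the two halves of $\gamma$ there, and (b) holds again.

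Let $R\le L(v)$ and $r'=r\vee2d_e$. Event (b) is independent of the existence of a $\frac12$-closed arm across the same annulus in $\{x_2\le0\}$, which has probability at least $c(r'/R)^{1/2}$. Together these events produce four alternating arms. By Prop.~\ref{prop:GPS}, (b) has probability at most $C\pi_4(r',R)(R/r')^{1/2}$. Applying Prop.~\ref{prop:GPS} to (a) and using quasi-multiplicativity gives the bound for $k=1$. For general $k$, keep only the part of the annulus within radius $R/k$ and use \eqref{eq:kesten}.
\end{proof}

\subsection{One-edge and two-edge bounds}

Write $\ell(v)=L(v)\wedge h$.

\begin{lem}\label{lem:edges}
Let $1/2<u<v\le u_0$, let $e\ne e'$, and put $\ell=\ell(v)$ and $d=1\vee|e-e'|$. Then
\begin{align}
\PP(e'\in\gamma\mid U_{e'}=v)&\le Cg_{e'}(\ell)e^{-hm(v)},\label{eq:one}\\
\PP(e,e'\in\gamma\mid U_e=u,\ U_{e'}=v)&\le Cg_{e'}(\ell)\,g_e(d\wedge\ell)\,e^{-hm(v)}e^{-cm(u)(d\wedge h)}.\label{eq:two}
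\end{align}
\end{lem}

\begin{proof}
Suppose that $e,e'\in\gamma$. Follow $\Gamma_e$ from $e$ in both directions until it meets $\Gamma_{e'}$, the top or the bottom. The lower halves of both crossings lie below $\gamma$, and the upper halves lie above it. So the resulting path is a bypass of $\Gamma_{e'}$, and $E(e',e)$ occurs. Lem.~\ref{lem:bypass} supplies the exponential factors in \eqref{eq:two}, and its first claim supplies the one in \eqref{eq:one}.

It remains to extract the factors $g$ from the labels in the boxes $B_e$ and $B_{e'}$, other than $U_e$ and $U_{e'}$. We may assume that $\ell$ exceeds a large constant, since otherwise these factors are bounded below.

Let $R=\ell/10$. Define $v_k$ by $m(v_k)=k/R$ for integers $0\le k<R$, and set $v_{\lceil R\rceil}=1$. Following \cite{J03}, we decompose according to the $k$ for which the largest label of $\gamma$ in $\Lambda(e',R)$ belongs to $(v_{k-1},v_k]$. For this $k$, the event $W^{v_k}_{e'}(1,R)$ occurs. Also, \eqref{eq:cut} applied to the edge with the largest label gives a $v_{k-1}$-closed path across $\Lambda(e',2R)\setminus\Lambda(e',R)$. These two events are independent. By Lem.~\ref{lem:arms} the first has probability at most $Ck^2g_{e'}(R)$, a bound that is trivial for $k=\lceil R\rceil$. By \eqref{eq:box} the second has probability at most $Ce^{-ck}$. Summing over $k$ gives $Cg_{e'}(\ell)$, and \eqref{eq:one} follows.

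For \eqref{eq:two} with $d\le R/4$, we replace $W^{v_k}_{e'}(1,R)$ in this argument by
\[
W^{v_k}_e(1,d/3)\cap W^{v_k}_{e'}(1,d/3)\cap W^{v_k}_{e'}(2d,R).
\]
The three annuli are disjoint, so this event has probability at most $Ck^6g_e(d)g_{e'}(\ell)$. If $d>R/4$, we apply the one-edge argument separately at $e$ and $e'$, with radius $\ell/200$ in place of $R$. It then uses disjoint sets of labels and gives $Cg_e(\ell)g_{e'}(\ell)$.
\end{proof}

We now sum over the edges of the rectangle, with $w\ge h$. By \eqref{eq:gsum} and \eqref{eq:kesten}, a dyadic decomposition gives $\sum_{e:d\le\ell}g_e(d)\le C\ell^2\pi_4(\ell)$. For the remaining edges, we tile the rectangle by boxes of side $\ell$ and use \eqref{eq:gsum} in each. We obtain
\begin{align}
\sum_{e'}\PP(e'\in\gamma\mid U_{e'}=v)&\le Cwh\,\pi_4(\ell(v))e^{-hm(v)},\label{eq:sum1}\\
\sum_{e\ne e'}\PP(e,e'\in\gamma\mid U_e=u,U_{e'}=v)&\le Cwh\,\pi_4(\ell(v))^2e^{-hm(v)}\big(\ell(u)^2+whe^{-chm(u)}\big).\label{eq:sum2}
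\end{align}

\subsection{Proof of Prop.~\ref{prop:rect}}

Define $u_0$ by $3(1-u_0)=e^{-m(p)-1}$. Then $m(u_0)\ge m(p)+1$, and our constants depend only on $p$. Since $F$ is right-continuous at $0$, small values of $t$ give
\begin{equation}\label{eq:rate}
I_s(h)=e^{-hm(p)+o(h)}.
\end{equation}
For small fixed $\epsilon>0$, the set $\{t:F(t)>p+\epsilon\}$ contributes $O(e^{-hm(p+\epsilon)})$ to $I_s(h)$. So the integral concentrates where $F(t)$ is close to $p$. In particular,
\begin{equation}\label{eq:ratio}
I_s(h+x)/I_s(h)\to e^{-xm(p)}\quad\text{as }h\to\infty,\text{ locally uniformly in }x.
\end{equation}

\medskip\noindent
{\bf I. Lower bounds.} Let $p>1/2$. By \eqref{eq:Pi} and Prop.~\ref{prop:A},
\[
\Pi_{w,h}(u)\ge(A(u)-o(1))(w-4h)e^{-hm(u)}
\]
uniformly for $u\in[p,u_0]$. We integrate \eqref{eq:M}, using the continuity of $A$ and the concentration just noted.

If $p=1/2$, we have instead $\Pi_{6h,h}(u)\ge c(1+hm)e^{-hm}$ for $u\in[1/2,u_0]$. This follows from RSW when $hm$ is bounded, and from Prop.~\ref{prop:cross} otherwise. We again integrate \eqref{eq:M}.

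\medskip\noindent
{\bf II. Upper bounds.} The path $\gamma$ crosses the rectangle, so $T_{w,h}\le X+X'$. Here $X$ is the total weight of the edges of $\gamma$ in the rectangle with labels in $(p,u_0]$, and $X'$ is that of the edges with labels above $u_0$. By \eqref{eq:cut} and path counting, an edge with a given label above $u_0$ lies on $\gamma$ with probability at most $(3(1-u_0))^{h-1}$. Hence, for $w\le2h^2$, \eqref{eq:rate} gives
\begin{equation}\label{eq:Xprime}
\EE(X')^s\le(Cwh)^s\,\EE\tau_e^s\,e^{-(h-1)(m(p)+1)}=o(I_s(h)).
\end{equation}
It is therefore enough to bound $\EE X^s$. A sum over \underline{pairs} will mean a sum over edges $e,e'$ that contribute to $X$ and have $U_e<U_{e'}$. We will also use the identity
\begin{equation}\label{eq:layer}
F^{-1}(v)^s=\int_0^\infty st^{s-1}\mathbf 1_{\{F(t)<v\}}\dd t.
\end{equation}

\medskip\noindent
{\bf II(a). Case $p>1/2$.} Let $Y$ be the largest weight contributing to $X$. Then
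\[
X^s\le Y^s+3\sum_{\text{pairs}}\tau_{e'}^s.
\]
By \eqref{eq:cut}, $\PP(Y>t)\le\Pi^+_{w,h}(F(t))\mathbf 1_{\{F(t)<u_0\}}$. So \eqref{eq:Pi} and Prop.~\ref{prop:A} give $\EE Y^s\le(A(p)+o(1))(w+4h)I_s(h)$.

On $[p,u_0]$, the last factor in \eqref{eq:sum2} is bounded, and $m'\ge c$ by Prop.~\ref{prop:slope}. With \eqref{eq:layer}, this gives
\begin{align*}
\EE\sum_{\text{pairs}}\tau_{e'}^s&\le Cwh\int_p^{u_0}F^{-1}(v)^s(v-p)e^{-hm(v)}\dd v\\
&\le Cw\int_0^\infty st^{s-1}\Big(F(t)-p+\frac1h\Big)e^{-hm(F(t))}\dd t=o(wI_s(h)).
\end{align*}
This proves item 1.

\medskip\noindent
{\bf II(b). Case $p=1/2$.} Now $w=6h$. Define the measure $\nu(\mathrm dv)=h^2\pi_4(\ell(v))\dd v$ on $(1/2,u_0]$. By \eqref{eq:kesten},
\begin{equation}\label{eq:window}
(v-\tfrac12)\,\ell(v)^2\pi_4(\ell(v))\le C,
\end{equation}
so $\nu(\{hm\le1\})\le C$. Where $hm>1$, Prop.~\ref{prop:slope} gives $\nu(\mathrm dv)\le Ch^2mm'\dd v=Cx\dd x$, with $x=hm(v)$. Therefore
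\begin{equation}\label{eq:nu}
\int_u^{u_0}e^{-hm}\dd\nu\le C(1+hm(u))e^{-hm(u)},\qquad\int(1+hm)^2e^{-hm/4}\dd\nu\le C.
\end{equation}
By \eqref{eq:sum1}, \eqref{eq:layer} and \eqref{eq:nu}, the expected sum of $\tau_e^s$ over the edges contributing to $X$ is at most
\begin{equation}\label{eq:diag}
C\int F^{-1}(v)^se^{-hm(v)}\,\nu(\mathrm dv)\le ChI_s(h).
\end{equation}
This settles $s=1$, as well as the diagonal terms for $s=2$.

Since $h^2e^{-chm(u)}\le C\ell(u)^2$, the bounds \eqref{eq:sum2} and \eqref{eq:window} give
\[
\EE\sum_{\text{pairs}}\tau_e\tau_{e'}\le C\int e^{-hm(v)}\bigg(\frac1{v-\frac12}\int_{1/2}^vF^{-1}(u)F^{-1}(v)\frac{\ell(u)^2}{\ell(v)^2}\dd u\bigg)\nu(\mathrm dv).
\]
Where $m(u)\ge m(v)/2$, we have $\ell(u)\le2\ell(v)$, and the contribution is bounded by \eqref{eq:diag}. Elsewhere we use $\ell(u)/\ell(v)\le1+hm(v)$. The definition of $I_2$ shows that $F^{-1}(y)^2\le hI_2(h)e^{hm(y)}$ for every $y\in(1/2,1)$. So for $m(u)<m(v)/2$,
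\[
F^{-1}(u)F^{-1}(v)\le hI_2(h)e^{3hm(v)/4}.
\]
By the second bound in \eqref{eq:nu}, this region also contributes at most $ChI_2(h)$. This proves item 2.\qed

\section{Proofs of Thm.~\ref{thm:general} and Thm.~\ref{thm:mean}}\label{sec:mean}

\noindent
{\bf I. Strips.} The sequence $w\mapsto\EE T_{w,h}$ is superadditive and at most $w\EE\tau_e$. So $\mu_h=\lim_w\EE T_{w,h}/w$ exists, is nonincreasing in $h$, and satisfies $\EE T_{w,h}\le w\mu_h$. For $w\ge h$, cover the strip by rectangles of length $w$ that overlap in squares of side $h-1$, and connect their optimal paths by optimal vertical crossings of the squares. This gives $(w-h+1)\mu_h\le\EE T_{w,h}+(h-1)\mu_h$. Hence, for all $w$,
\begin{equation}\label{eq:mu}
(w-2h)\mu_h\le\EE T_{w,h}\le w\mu_h.
\end{equation}
By Prop.~\ref{prop:rect}, as $h\to\infty$,
\begin{equation}\label{eq:muI}
\mu_h\sim A(p)I_1(h)\ \text{ if }p>1/2,\qquad\mu_h\asymp I_1(h)\ \text{ if }p=1/2.
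\end{equation}

\medskip\noindent
{\bf II. General wedges.} We claim that
\begin{equation}\label{eq:wedge}
\Big|\EE T_n-\sum_{k<n}\mu_{h_k}\Big|\le2\sum_{j\le h_n}j\mu_j.
\end{equation}
Let $k_j=\min\{k:h_k\ge j\}$. For each $j\le h_n$, a path from the origin to column $n$ crosses the rectangle with $j$ rows over $[k_j,k_{j+1}\wedge n]$. It does so on disjoint time intervals for different $j$. So \eqref{eq:mu} gives the lower bound.

For the upper bound, extend the $j$-th rectangle by $j$ columns to the right and take an optimal path across it. For $j<h_n$, connect this path to the next by an optimal vertical crossing of the square $[k_{j+1},k_{j+1}+j]\times[0,j]$. The union is a connected subset of $\mathbb{G}_f$ joining the origin to column $n$, and \eqref{eq:mu} gives \eqref{eq:wedge}.

If $p>1/2$, the right side of \eqref{eq:wedge} is bounded, by \eqref{eq:muI} and \eqref{eq:rate}. If $N_j/j\to\infty$, then $j\mu_j=o(N_{j-1}\mu_{j-1})$, so it is $o(\sum_{k<n}\mu_{h_k})+O(1)$. Thm.~\ref{thm:general} now follows from \eqref{eq:muI}.

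\medskip\noindent
{\bf III. Logarithmic wedges.} Inverting \eqref{eq:f}, as in \cite[Sec.~3]{DL25}, gives
\begin{equation}\label{eq:N}
N_j\sim(1-e^{-1/a})\,e^{j/a}(a/j)^{b/a}.
\end{equation}
By \eqref{eq:ratio}, the ratio of consecutive terms $N_jI_1(j)$ tends to $e^{1/a-m(p)}$. If $p>1/2$ and $a>\xi$, the sum $\Sigma_1(n)$ is therefore bounded.

If $p=1/2$ or $a<\xi$, the terms grow geometrically. The indices $k\le\epsilon n$ then contribute a fraction of $\Sigma_1(n)$ that tends to $0$ with $\epsilon$. For $x\in[\epsilon,1]$ we have $f(xn)=f(n)+a\log x+o(1)$, so \eqref{eq:ratio} gives
\[
\Sigma_1(n)\sim nI_1(f(n))\int_0^1\exp\Big(m(p)\big(f(n)-1-\lfloor f(n)+a\log x\rfloor\big)\Big)\dd x.
\]
The integral is $1$ if $p=1/2$. Otherwise, summing a geometric series shows that it is $\Psi(f(n))$. This proves items 1 and 2(a).

If $a=\xi$, the terms $N_jI_1(j)$ are bounded, and item 2(b) follows from \eqref{eq:N}. In this case the mean is bounded if and only if
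\[
\int_0^\infty\sum_{j\ge1}j^{-b/a}e^{-j(m(F(t))-m(p))}\dd t<\infty.
\]
The values of $t$ with $F(t)>p+\epsilon$ give a finite contribution, because $\EE\tau_e<\infty$. As $y\downarrow0$, the sum $\sum_jj^{-b/a}e^{-jy}$ has order $1$, $\log(1/y)$ or $y^{b/a-1}$, according as $b>a$, $b=a$ or $b<a$. Since $0<m'(p)<\infty$, item 3 follows.\qed

\section{Proof of Thm.~\ref{thm:var}}\label{sec:var}

We compare $T_n$ with a sum of independent block times, as Chatterjee and Dey \cite{CD13} do for thin cylinders. Call a sequence of random variables \underline{negligible} if its variance is $o(\Sigma_2(n))+O(1)$. When $p=1/2$, \eqref{eq:rate} gives $\Sigma_2(n)=n^{1+o(1)}$. We use the Efron--Stein inequality in the following form. If $Y$ is a function of independent groups of labels and $Y_i$ does not depend on the $i$-th group, then $\Var Y\le\sum_i\EE(Y-Y_i)^2$.

\medskip\noindent
{\bf I. Independent blocks.} Fix a large $j_0$ such that $N_j\ge j^2$ for all $j\ge j_0-1$. The first block is $[0,k_{j_0}]$. For $j\ge j_0$, divide $[k_j,k_{j+1}]$ into blocks with lengths between $j^2$ and $2j^2$. Let $0=x_0<x_1<\cdots$ be the endpoints, and let $Z_i$ be the least time to cross the wedge from column $x_{i-1}$ to column $x_i$. No vertical edge in these two columns is needed, so the $Z_i$ are independent.

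Suppose that the wedge has $j$ rows to the left of $x_i$ and $j'\in\{j,j+1\}$ rows to the right. Take optimal vertical crossings of the squares of full height over $[x_i-j,x_i-1]$ and $[x_i+1,x_i+j']$. Take also an optimal horizontal crossing of the rectangle with $j$ rows over $[x_i-j,x_i+j']$. The union of these three paths is connected, and it meets every path that crosses either adjacent block. Let $D_i$ be the sum of their passage times, with $D_0=0$. For large $j$, Prop.~\ref{prop:rect} gives
\begin{equation}\label{eq:D}
\EE D_i^2\le CjI_2(j).
\end{equation}

Define $q$ by $x_q\le n<x_{q+1}$, and let $T^{>i}$ be the least time from column $x_i$ to column $x_q$. Then
\begin{equation}\label{eq:split}
0\le T_{x_q}-T_{x_{i-1}}-Z_i-T^{>i}\le D_{i-1}+D_i.
\end{equation}
So $T_{x_q}-\sum_{k\le q}Z_k$ is within $D_{i-1}+D_i$ of a variable that does not depend on block $i$. Its variance is therefore at most $4\sum_{i\le q}\EE D_i^2$. A block with $j$ rows contributes at least $j^2I_2(j)$ to $\Sigma_2(n)$, so this difference is negligible by \eqref{eq:D}.

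Also $0\le T_n-T_{x_q}\le Z_{q+1}+D_q$. The right side has bounded second moment if $p>1/2$, and second moment at most a power of $\log n$ if $p=1/2$. We conclude that
\begin{equation}\label{eq:negl}
T_n-\sum_{i\le q}Z_i\quad\text{is negligible.}
\end{equation}

\medskip\noindent
{\bf II. The variance of a block.} Let $Z=T_{w,j}$, where $j^2\le w\le2j^2$ and $j$ is large. If $p>1/2$, then $(\EE Z)^2\le\PP(Z>0)\EE Z^2$ and $\PP(Z>0)=\Pi_{w,j}(p)\to0$. So Prop.~\ref{prop:rect} gives $\Var Z\sim A(p)wI_2(j)$.

Now let $p=1/2$. Divide the block into pieces with lengths between $2j$ and $4j$. As in \eqref{eq:split}, $Z$ differs from a variable not depending on a given piece by at most the crossing time of that piece plus two variables of the form $D_i$. By Efron--Stein, Prop.~\ref{prop:rect} and \eqref{eq:D}, we get $\Var Z\le CwI_2(j)$.

For the lower bound we cut along zero-weight paths, an idea of Kesten and Zhang \cite{KZ97}. Choose at least $cw/j$ disjoint stretches of the block, each consisting of a square, a rectangle of length $6j$ and another square. Let $\phi_k$ be the conditional expectation of $Z$ given the labels in stretch $k$. By independence of the stretches, $\Var Z\ge\sum_k\Var\phi_k$.

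With probability at least $1/4$, both squares of a stretch have vertical zero-weight crossings. Condition on the leftmost such crossing of the first square, on the rightmost one of the second, and on the labels of the stretch that are not between them. Then $\phi_k$ is a constant plus the passage time $Z'$ between the two crossings, and the labels between them are still independent and uniform. The variable $Z'$ is at least the value of $M_{6j,j}$ for the middle rectangle, and $\PP(Z'=0)\ge c$ by RSW. By Cauchy--Schwarz,
\[
\Var Z'\ge\PP(Z'=0)\,\EE(Z')^2\ge cjI_2(j).
\]
Hence $\Var\phi_k\ge cjI_2(j)$ and $\Var Z\ge cwI_2(j)$. In both cases, summing over the blocks and using \eqref{eq:negl} proves the assertions about $\Var T_n$.

\medskip\noindent
{\bf III. The central limit theorem.} Let $t_0=F^{-1}(u_0)$, and recall $X$ and $X'$ from the proof of Prop.~\ref{prop:rect}. We truncate the time of a block with $j$ rows at a level $K_j$.

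If $p>1/2$, take $K_j=t_0$. On the event $\{M_{w,j}>t_0\}$ we have $M_{w,j}\le X'$, so $(Z-K_j)_+\le Z-M_{w,j}+X'$. Moreover, $\EE(Z-M_{w,j})^2\le\EE Z^2-\EE M_{w,j}^2=o(wI_2(j))$ by Prop.~\ref{prop:rect}. If $p=1/2$, take $K_j=6j^3t_0$. Then $X\le K_j$, so $(Z-K_j)_+\le X'$. In both cases, \eqref{eq:Xprime} gives $\EE(Z-K_j)_+^2=o(wI_2(j))$.

Thus \eqref{eq:negl} remains true for the truncated block times. If $\Sigma_2(n)\to\infty$, these are independent and uniformly $o(\sqrt{\Sigma_2(n)})$, and their sum has variance of order $\Sigma_2(n)$. The CLT follows from Lindeberg's theorem.

Finally, suppose that $\Sigma_2(n)$ is bounded, so that $\Var T_n$ is bounded. Write $T_n=\tau+T_n'$, where $\tau$ is the weight of the only edge at the origin and $T_n'$ is independent of $\tau$. Along a subsequence, $\Var T_n$ has a positive limit and $T_n'-\EE T_n'$ converges in law. If the CLT held, $\tau$ would be an independent summand of a Gaussian variable, and hence Gaussian by Cram\'er's theorem. This is impossible, since $\tau$ is nonnegative and not constant.\qed

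\end{document}
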